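\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Char}{\operatorname{Char}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\OO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fr}{\mathfrak r}
\newcommand{\ft}{\mathfrak t}
\newcommand{\one}{\mathbf 1}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Characteristic polynomials of Hermitian matrices of roots of unity\\ modulo an arbitrary ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
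\maketitle

\begin{abstract}
For every $q\ge2$ and every nonzero ideal $\fa$, we determine the residues modulo $\fa$ of the characteristic polynomials of large Hermitian matrices of $q$th roots of unity. Greaves and Woo bounded the number of residues when $q$ is a power of a prime $p$ and $\fa$ is a power of the prime above $p$. We prove that, away from this prime, the restriction on the entries constrains only the two coefficients after the leading one. This gives the exact number of residues for all $q$ and $\fa$, except in one explicit family, where there is an obstruction common to all integral Hermitian matrices and our count is asymptotic.
\end{abstract}

\section{Introduction}

We write $I$, $J$ and $\one$ for the identity matrix, the all-ones matrix and the all-ones vector, and $\Char_H(x):=\det(xI-H)$. Let $q\ge2$ and let $\zeta$ be a root of unity of order $q$. Following \cite{GW}, let $\mathcal H_n(q)$ be the set of $n\times n$ Hermitian matrices with entries in $\langle\zeta\rangle$. Let $\mathcal H_n'(q)$ consist of those whose diagonal entries all equal $1$. The matrices $H-I$ with $H\in\mathcal H'_n(q)$ are the $q$\textbf{-Seidel matrices}. They arise from equiangular lines and equiangular tight frames, and congruences for their characteristic polynomials are a tool for proving that such configurations do not exist \cite{GY}. Our aim is to find all of these congruences.

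Put $\OO=\mathbb Z[\zeta]$, $\OO^+=\mathbb Z[\zeta+\zeta^{-1}]$, $\pi=1-\zeta$, $\rho=\pi\bar\pi$ and $\fp=\pi\OO\cap\OO^+$. Thus $\fp=2\mathbb Z$ if $q=2$, and $\fp=\rho\OO^+$ otherwise. If $q$ is a power of a prime $p$, then $\fp$ is the only prime above $p$ and its residue field is $\mathbb F_p$. For all other $q$ it is the unit ideal (see \cite{Wash}). We factor a nonzero ideal $\fa$ of $\OO^+$ as
\[
\fa=\fp^e\fb,\qquad \fb+\fp=\OO^+,
\]
taking $e=0$ if $q$ is not a prime power, and we let $m$ be the least positive integer in $\fb$. Denote by $\mathcal X_n(q,\fa)$ and $\mathcal X'_n(q,\fa)$ the sets of residues of $\Char_H(x)\in\OO^+[x]$ modulo $\fa$, for $H$ in $\mathcal H_n(q)$ and $\mathcal H_n'(q)$ respectively. Shifting $x$ shows that $|\mathcal X'_n(q,\fa)|$ is also the number of residues for $q$-Seidel matrices.

Earlier work mostly concerns $\fa=\fp^e$, where only the top $2e$ coefficients can be nonzero. Greaves and Yatsyna \cite{GY} bounded $|\mathcal X'_n(2,\fp^e)|$, and Greaves and Phan \cite{GP} proved that their bounds are attained for large $n$. Greaves and Woo \cite[Theorems 1.2 and 1.3]{GW} bounded $|\mathcal X_n(q,\fp^e)|$ and $|\mathcal X'_n(q,\fp^e)|$ for all prime powers $q$, and conjectured that their bounds are sharp for $e\ge3$ and large $n$. For any other modulus one has to control all $n$ coefficients at once. The closest result we know is due to Sugishita \cite{Sug}, who partially determined which products of linear factors over $\mathbb F_3$ are characteristic polynomials of $2$-Seidel matrices.

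If $H\in\mathcal H_n(q)$ has $\nu$ diagonal entries equal to $-1$, then $\tr H=n-2\nu$ and $\tr H^2=n^2$. Hence
\begin{equation}\label{eq:top}
\Char_H(x)=x^n+(2\nu-n)x^{n-1}+2\nu(\nu-n)x^{n-2}+\cdots.
\end{equation}
Call a prime $\fl$ of $\OO^+$, lying above the rational prime $\ell$, \textbf{exceptional} if all of the following hold:
\[
\fl^2\mid\fb,\qquad \ell\equiv3\pmod 4,\qquad n\equiv2\pmod4,\qquad q=2\ell^f\text{ for some }f\ge0.
\]
Our first main result describes the residues for every modulus.

\begin{theorem}\label{thm:main}
There are constants $c(q,e)$ and an absolute constant $c_0$ such that the following holds for $n\ge c(q,e)m^{c_0}$. A monic polynomial $F=\sum_{i=0}^na_ix^{n-i}\in\OO^+[x]$ represents an element of $\mathcal X_n(q,\fp^e\fb)$ if and only if
\begin{enumerate}
\item[(a)] $F$ represents an element of $\mathcal X_n(q,\fp^e)$;
\item[(b)] $a_1\equiv2\nu-n$ and $a_2\equiv2\nu(\nu-n)\pmod\fb$ for some $\nu\in\mathbb Z$, where $\nu=0$ if $q$ is odd;
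\item[(c)] $F$ is congruent modulo $\fb$ to the characteristic polynomial of some Hermitian matrix over $\OO$.
\end{enumerate}
The same holds for $\mathcal X'_n$, with $\nu=0$. Condition (c) is automatic unless $F$ is a square modulo an exceptional prime.
\end{theorem}

For example, let $m$ be odd and squarefree and let $n$ be large. Then \emph{every} polynomial of the form $x^n-\binom n2x^{n-2}+\cdots$ is the characteristic polynomial of a $2$-Seidel matrix modulo $m$. For $m=3$, this shows that the necessary conditions in \cite[Theorem 2]{Sug} are sufficient in large degree. If $q$ is neither a prime power nor twice a prime power, then \eqref{eq:top} is the only constraint modulo any fixed ideal.

The threshold for $n$ must grow as a power of $m$. Indeed, $a_3$ is a sum of $\binom n3$ elements of a fixed finite set, so it can cover $\OO^+/m\OO^+$ only if $m=O_q(n^3)$. We have not tried to optimise $c_0$.

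Our second main result counts the residues. Let $\tau(\fa)$ be the number of residues of even integers modulo $\fa$ if $q$ is even, and let $\tau(\fa)=1$ if $q$ is odd.

\begin{theorem}\label{thm:count}
Let $\fa=\fp^e\fb$ and $n\ge c(q,e)m^{c_0}$. If there is no exceptional prime, then
\[
|\mathcal X_n(q,\fa)|=\tau(\fa)\,p^{\kappa}\,|\OO^+/\fb|^{n-2}
\qquad\text{and}\qquad
|\mathcal X'_n(q,\fa)|=p^{\kappa'}\,|\OO^+/\fb|^{n-2}.
\]
Here $p^\kappa=p^{\kappa'}=1$ for $e\le1$, and for $e\ge2$ the exponents are as follows.
\begin{enumerate}
\item[(a)] If $q=2$ and $n$ is even, then $\kappa=\binom{e-2}2+\lfloor e/2\rfloor-1$ and $\kappa'=\binom{e-2}2$.
\item[(b)] If $q=2$ and $n$ is odd, then $\kappa=\binom{e-2}2+\lceil e/2\rceil-1$ and $\kappa'=\binom{e-2}2+\min(1,e-2)$.
\item[(c)] If $p$ is odd, then $\kappa=\kappa'=(e-1)^2$.
\item[(d)] If $q=2^f>2$ and $n$ is even, then $\kappa=\kappa'=(e-1)(e-2)$.
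\item[(e)] If $q=2^f>2$ and $n$ is odd, then $\kappa=\kappa'=(e-1)^2-\lfloor e/2\rfloor+1$.
\end{enumerate}
If there is an exceptional prime, then both cardinalities are strictly smaller than these expressions, by a factor $1-O(3^{-n/2})$.
\end{theorem}

In the special case $\fb=\OO^+$, $e\ge3$, these values agree with the bounds of \cite{GW}, except that in (e) they are smaller for $e\ge6$. The values of $\kappa'$ for $q=2$ are those of \cite{GP}. Our main contribution is the passage to arbitrary $\fb$ and arbitrary $q$.

To prove Theorem~\ref{thm:main}, we build matrices that almost preserve a self-dual code spanned by $\{0,1\}$-vectors. The characteristic polynomial of such a matrix is given by a determinant of bounded order, whose entries depend \emph{linearly} on a large number of free binary choices. The elimination behind this is modelled on the symmetric block Kronecker linearisations of matrix polynomials \cite{FPS}.

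In Section~\ref{sec:prelim} we study condition (c). Section~\ref{sec:p} deals with powers of $\fp$. In Section~\ref{sec:poly} we compress a given Hermitian matrix to a matrix of bounded order. Section~\ref{sec:cells} introduces our family of matrices, and in Section~\ref{sec:final} we match the two and prove the main theorems.

\section{Algebraic preliminaries}\label{sec:prelim}

Outside Section~\ref{sec:p} we assume that $\fb\ne\OO^+$, and we put $R=\OO/\fb\OO$. This ring has characteristic $m\ge2$ and contains $R^+=\OO^+/\fb$. The element $\pi$ is a unit in $R$, and $\lambda:=\pi^{-1}$ satisfies
\[
\lambda+\bar\lambda=1 .
\]
We put $t=x^{-1}$ and let conjugation fix $x$ and $t$.

Let $\fr$ be the nilradical of $R$. Then $R/\fr$ is a product of \textbf{residue factors}, one for each prime $\fl\mid\fb$. Each is a field with trivial involution (\textbf{orthogonal}), a field with nontrivial involution (\textbf{unitary}), or a product $\mathbb F\times\mathbb F$ whose factors are interchanged (\textbf{split}). In an orthogonal factor we have $\zeta=\zeta^{-1}\ne1$. Hence its characteristic $\ell$ is odd and $\zeta$ reduces to $-1$, so $q=2\ell^f$ and the factor is $\mathbb F_\ell$.

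Hermitian matrices $P$ and $\gamma^*P\gamma$, with $\gamma$ invertible over a given ring, are \textbf{equivalent} over that ring. A matrix is \textbf{hyperbolic} if it is equivalent to $\Omega=\left(\begin{smallmatrix}0&I\\I&0\end{smallmatrix}\right)$. Every Hermitian $Y$ equals $\lambda Y+(\lambda Y)^*$, so $\left(\begin{smallmatrix}0&N\\N^*&Y\end{smallmatrix}\right)$ is hyperbolic whenever $N$ is invertible. Over a unitary or split residue factor, all invertible Hermitian matrices of a given order are equivalent. Over an orthogonal factor they are classified by the determinant modulo squares. In particular, $I_4$ is always hyperbolic.

\begin{lemma}\label{lem:lift}
Let $(\Lambda,\mathfrak n)$ be one of $(R,\fr)$, $(R[x],\fr[x])$ and $(R[[t]],(t))$. If $P$ and $P'$ are invertible Hermitian matrices over $\Lambda$ with $P\equiv P'\pmod{\mathfrak n}$, then $P'=\gamma^*P\gamma$ for some $\gamma\equiv I\pmod{\mathfrak n}$.
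\end{lemma}
\begin{proof}
If $P\equiv P'\pmod{\mathfrak n^i}$, then $\gamma=I+\lambda P^{-1}(P'-P)$ gives $\gamma^*P\gamma\equiv P'\pmod{\mathfrak n^{2i}}$. Iterate.
\end{proof}

The \textbf{multiplicity} of a square matrix $X$ over $R$ is the largest corank of $xI-X$ modulo a maximal ideal of $R[x]$. The next proof uses the classical device of realising a polynomial by multiplication in its quotient ring (compare \cite{Ben}).

\begin{proposition}\label{pro:local}
Let $F\in R^+[x]$ be monic of degree $n$.
\begin{enumerate}
\item[(a)] If $F$ is not a square modulo any exceptional prime, then $F=\Char_X$ for a Hermitian matrix $X$ over $R$.
\item[(b)] Whenever such a matrix $X$ exists, it can be chosen with multiplicity at most $qm$.
\end{enumerate}
\end{proposition}
\begin{proof}
By the Chinese remainder theorem, assume that $\fb$ is a power of a prime $\fl$. For a unit $\delta$ of $R^+[x]/(F)$, equip $V_F=R[x]/(F)$ with the Hermitian form that sends $(u,u')$ to the coefficient of $x^{n-1}$ in $\delta\bar uu'\bmod F$. Its determinant is $(-1)^{\binom n2}$ times the norm of $\delta$. Multiplication by $x$ is self-adjoint, with characteristic polynomial $F$ and multiplicity $1$. We are done if there is an orthonormal basis, and by Lemma~\ref{lem:lift} this can be checked in the residue factor.

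We may therefore assume that the factor is orthogonal. If $F$ is not a square modulo $\fl$, then it has an irreducible factor of odd exponent, so the norm of $\delta$ can lie in either square class. If $F$ is a square modulo $\fl$, then $n$ is even, and $\delta=1$ works unless $n\equiv2$ and $\ell\equiv3\pmod4$.

Suppose next that $F=F_1F_2$ in $R^+[x]$, with $F_1$ monic and irreducible modulo $\fl$. The determinant of $V_{F_1}\oplus V_{F_2}$ can then be made a square, and we obtain $X$ with multiplicity at most $2$. Such a factorisation exists if $\fb=\fl$, which proves (a). For (b), suppose that $xI-X$ has corank at least $qm$ modulo a maximal ideal $(\fr,F_1)$. Since $|R|\le m^q$, we have $\fr^{qm}=0$. Hence $F\in(\fr,F_1)^{qm}\subseteq(F_1)$, and again such a factorisation exists.
\end{proof}

Exceptional primes do give an obstruction.

\begin{proposition}\label{pro:obst}
Let $\fl$ be exceptional and $n\ge6$. There is a monic polynomial of degree $n$, with any prescribed $a_1$ and $a_2$, that is not congruent modulo $\fl^2$ to the characteristic polynomial of a Hermitian matrix over $\OO$.
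\end{proposition}
\begin{proof}
Let $\mathbb K$ be the completion of $\mathbb Q(\zeta)$ above $\fl$ if $q>2$, and let $\mathbb K=\mathbb Q_\ell(\sqrt\ell)$ if $q=2$. This is a tamely ramified quadratic extension of the completion of $\mathbb Q(\zeta+\zeta^{-1})$ at $\fl$. It therefore has a uniformiser $\theta$ with conjugate $-\theta$. Take $F\equiv F_1^2-\theta^2\pmod{\fl^2}$, where $F_1\in\OO^+[x]$ is monic of degree $n/2$ and is chosen to give the prescribed $a_1,a_2$.

Suppose that $\Char_X\equiv F\pmod{\fl^2}$. By the Cayley--Hamilton theorem, the skew-Hermitian matrix $Y=F_1(X)/\theta$ satisfies $Y^2\equiv I\pmod{\theta^2}$. Using the binomial series, we obtain a skew-Hermitian involution $Y(Y^2)^{-1/2}$. Both of its eigenspaces are totally isotropic. Intersecting them with the standard lattice and reducing modulo $\theta$, we find a totally isotropic subspace of $\mathbb F_\ell^n$ of dimension $n/2$. This is impossible, since $(-1)^{n/2}$ is not a square in $\mathbb F_\ell$.
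\end{proof}

We end this section with a standard Fourier argument.

\begin{lemma}\label{lem:cover}
Let $\mathcal A$ be an abelian group with $m\mathcal A=0$ and $|\mathcal A|\le2^d$, where $d\in\mathbb N$. If $Q\ge m^2d^2$ and $S_1,\dots,S_Q$ are generating sets that contain $0$, then $S_1+\dots+S_Q=\mathcal A$.
\end{lemma}
\begin{proof}
Choose a list of $d$ generators in each $S_i$. Let $\xi_i$ be $0$ with probability $1/2$, and otherwise a uniformly random member of the list, independently for each $i$. We have $|1+z|/2\le1-m^{-2}$ for each $m$th root of unity $z\ne1$. So every nontrivial character $\psi$ satisfies $|\mathbb E\,\psi(\xi_i)|\le1-1/(m^2d)$. Hence $|\mathbb E\,\psi(\sum\xi_i)|\le\exp(-d)<1/|\mathcal A|$, and by Fourier inversion $\sum\xi_i$ takes every value.
\end{proof}

\section{Joins, walks, and powers of $\fp$}\label{sec:p}

In this section we reduce questions modulo $\fp^e$ to a finite group, and we prove Theorem~\ref{thm:count} for $\fb=\OO^+$. The idea of adjusting coefficients by unions of paths and cycles comes from \cite{GP}.

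Regard $H-J$ as the adjacency matrix of a weighted graph, possibly with loops. Define
\[
D_H=\det(I-t(H-J)),\qquad W_H=\one^\top(I-t(H-J))^{-1}\one .
\]
These series have real coefficients, and in both of them the coefficient of $t^i$ lies in $\pi^i\OO$. The matrix determinant lemma gives $\det(I-tH)=D_H(1-tW_H)$. The \textbf{join} of $H$ and $H'$ is $J+\bigl((H-J)\oplus(H'-J)\bigr)$. Under joins, $D$ is multiplicative and $W$ is additive.

Let $\mathcal V$ be the group generated by the pairs $(D_H,W_H)$ under this law, and let $\mathcal V'$ be the subgroup generated by matrices with all-ones diagonal. Put $\epsilon=p^{2e}$, read as $1$ if $e=0$. By induction on the exponent of $p$,
\begin{equation}\label{eq:eps}
z\equiv1\pmod\pi\quad\Longrightarrow\quad z^\epsilon\equiv1\pmod{\pi^{2e}}\qquad(z\in\OO[[t]]).
\end{equation}
Note that $\pi^{2e}\in\fp^e\OO$. The \textbf{type} of $(D,W)$ consists of $D$ and $W$ modulo $\fp^e$, together with the integer $W(0)$ modulo $\epsilon$. The types form a finite group whose exponent divides $\epsilon$.

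\begin{lemma}\label{lem:type}
There is a constant $c_1=c_1(q,e)$ such that every element of $\mathcal V$ has the type of a matrix of order at most $c_1$. For $n\ge c_1$, the residues modulo $\fp^e$ of $\det(I-tH)$, for $H\in\mathcal H_n(q)$, are exactly those of $D(1-tW)$, for $(D,W)\in\mathcal V$ with $W(0)=n$. The same holds for $\mathcal V'$ and matrices with all-ones diagonal.
\end{lemma}
\begin{proof}
The types of matrices are closed under the group law, so they form the whole finite group. Fix one matrix of each type. Its order can be increased by any multiple of $\epsilon$, without changing the type, by joining copies of the matrix $(1)$.
\end{proof}

For the rest of the section, $q$ is a power of $p$. For $(D,W)\in\mathcal V$ with $W(0)=n$, write
\[
D(1-tW)=\sum_ia_it^i,\qquad D=\sum_i b_i\pi^it^i .
\]
Put $\Tr z=z+\bar z$ and $\ft_i=\Tr(\pi^i\OO)$. Using $\OO=\OO^++\pi\OO^+$, $\Tr\pi=\rho$ and $\pi^2\OO=\rho\OO$, we find
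\begin{equation}\label{eq:ti}
\ft_i=\fp^{i+1}\ \ (q=2),\qquad \ft_i=\fp^{\lceil i/2\rceil}\ \ (p\text{ odd}),\qquad \ft_i=\fp^{\lfloor i/2\rfloor+1}\ \ (q=2^f>2).
\end{equation}
We always have $a_{i+1}\in\pi^i\OO\cap\OO^+$, and for odd $p$ this ideal is $\ft_i$.

For $p=2$ we have $\ft_i=\pi^{i+1}\OO\cap\OO^+$. In this case let $\beta_i\in\mathbb F_2$ be the residue of $b_i$ modulo $\pi$. The reduction $M$ of $(H-J)/\pi$ is symmetric over $\mathbb F_2$, so $\one^\top M^i\one=\tr M^i$. Newton's identities then give
\begin{equation}\label{eq:bit}
a_{i+1}\equiv(n+i)\beta_i\,\pi^i\pmod{\pi^{i+1}}.
\end{equation}
This holds throughout $\mathcal V$, because the logarithmic derivative of $D$ is additive. Moreover, in characteristic $2$ only involutions contribute to the determinant of a symmetric matrix. So if $M$ has zero diagonal, then $\sum\beta_iz^i$ is a polynomial in the quantities $z^2M_{uv}^2$, and $\beta_i=0$ for odd $i$. This applies if $q>2$ or $H\in\mathcal H_n'(q)$.

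For a weighted graph $\Gamma$, let $\partial\Gamma\in\mathcal V$ be the product of the pairs $(D,W)$ of all its spanning subgraphs, each raised to the power $(-1)^{\text{number of deleted edges}}$. By inclusion--exclusion, the series $W$ and $-tD'/D$ of $\partial\Gamma$ enumerate, by length and weight, the walks and the closed walks that use every edge. Let $\Gamma$ be a path or cycle with $i$ edges, and let $w$ be the product of the weights along it. Then $\partial\Gamma$ satisfies
\begin{align}
W&=\Tr(w)t^i+\cdots,& D&=1+O(t^{2i})&&\text{for a path},\label{eq:path}\\
W&=O(t^i),& D&=1-\Tr(w)t^i+\cdots&&\text{for a cycle}.\label{eq:cycle}
\end{align}
The possible values of $w$ generate $\pi^i\OO$ additively. So paths with $i\ge2$ edges let us add any element of $\ft_i$ to $a_{i+1}$, and cycles with $i\ge3$ edges let us add any element of $\ft_i$ to $a_i$. In both cases $n$ and the earlier coefficients are preserved.

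If $p=2$, these operations also preserve $\beta_j$ for $j<2i$. Indeed, treat the $i$ quantities $z^2M_{uv}^2$ as indeterminates. The alternating product equals $1$ when any one of them is zero, so it is congruent to $1$ modulo their product.

\begin{lemma}\label{lem:flip}
Let $p=2$. We can change $\beta_N$, while preserving $n$ and $a_1,\dots,a_N$, in each of these cases:
\begin{enumerate}
\item[(a)] $N=2$, or $q>2$ and $N$ is a positive multiple of $4$, using an element of $\mathcal V'$;
\item[(b)] $q=2$ and $N\ge3$, using an element of $\mathcal V$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $N=2j+l$ with $j\ge1$, where $l=0$ in (a) and $l\in\{1,2\}$ in (b). Let $\Gamma$ be a path with $j$ edges and with loops at $l$ of its ends, all of weight $\zeta-1$. The shortest closed walks that use every edge are the $N$ rotations of one walk of length $N$. So multiplication by $\partial\Gamma$ changes $\beta_N$, and preserves the earlier $\beta_i$ as well as $a_1,\dots,a_{j+l}$.

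We restore $a_i$ for $i=j+l+1,\dots,N$ in turn, without disturbing $\beta_0,\dots,\beta_N$. By \eqref{eq:bit}, the error in $a_i$ lies in $\ft_{i-1}$. If $2(i-1)>N$, we use paths with $i-1$ edges. Otherwise $l=0$ and $i=j+1$. If $j=1$ there is no error, since $\partial\Gamma$ has $D=1-\rho t^2$ and $W=-\rho t+\cdots$. If $j$ is even and $q>2$, then $\ft_j=\ft_{j+1}$, and we use cycles with $j+1$ edges.
\end{proof}

The next lemma is a form of \cite[Corollary 6.14]{GW}, which rests on congruences of Harary--Schwenk type \cite{HS}. We give a short proof that keeps track of the modulus.

\begin{lemma}\label{lem:euler}
Let $q=2^f>2$, let $n$ and $j\ge3$ be odd, and let $H\in\mathcal H_n(q)$. Then $\beta_{2j}$ is determined by $n$ and the residues of $a_1,\dots,a_{2j}$ modulo $\fp^j$.
\end{lemma}
\begin{proof}
Put $A=H-J$, and regard $M$ as the integer adjacency matrix of a simple graph with degrees $d_u$. After conjugating $H$ by $\operatorname{diag}(\zeta^{d_u})$, we may assume that all degrees are even. By \eqref{eq:bit} this does not affect the $\beta_i$, and $\beta_0,\dots,\beta_{2j-1}$ are known. Now $A\one\equiv0\pmod{\pi^2}$. With $w=\one^\top A\one/\pi$, it follows that
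\[
a_{i+1}/\pi^i\equiv\pi b_{i+1}-nb_i-wb_{i-1}\pmod{\pi^2}\qquad(i\ge1).
\]
Starting from $b_1=(a_1+n)/\pi$, these congruences determine $w,b_2,\dots,b_j$ modulo $\pi^2$. Hence they determine $\tr A^j$ modulo $\pi^{j+2}$.

Consider the closed walks of length $j$. A walk with two or more loops has weight in $\pi^{j+2}\OO$. The total weight of the walks with exactly one loop also lies there, because $(M^{j-1})_{uu}\equiv(M^{(j-1)/2}\one)_u\equiv0\pmod2$. The remaining walks are paired by reversal, and $\Tr$ induces an isomorphism $\pi^j\OO/\pi^{j+1}\OO\to\ft_j/\ft_{j+1}$. Thus $\tr A^j\equiv\pi^{j+1}(\tr M^j)/2\pmod{\pi^{j+2}}$, and $\tr M^j$ is known modulo $4$. Since $M^j$ has even diagonal and $M\one$ is even,
\[
\tr M^{2j}\equiv2\sum_{u<v}(M^j)_{uv}=\one^\top M^j\one-\tr M^j\equiv-\tr M^j\pmod4 .
\]
Finally, Newton's identities for $M$ give $i\beta_{2i}\equiv\sum_{l=1}^i\beta_{2i-2l}(\tr M^{2l})/2\pmod2$. For $i<j$ these determine $\tr M^{2i}$ modulo $4$, and for $i=j$ they then determine $\beta_{2j}$.
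\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count} for $\fb=\OO^+$]
By Lemma~\ref{lem:type}, we may work in $\mathcal V$ or $\mathcal V'$ and choose the coefficients one at a time. By \eqref{eq:top}, the residue of $a_1$ determines that of $a_2$. There are $\tau(\fp^e)$ choices for it in $\mathcal V$, and one in $\mathcal V'$. For $i\ge2$, we can move $a_{i+1}$ freely in its coset of $\ft_i$ by \eqref{eq:path}. These moves contribute the factor $\prod_{i\ge2}[\ft_i+\fp^e:\fp^e]$. In the three cases of \eqref{eq:ti}, and for $e\ge2$, this is $p$ to the power $\binom{e-2}2$, $(e-1)^2$ and $(e-1)(e-2)$ respectively. For $e\le1$ it is $1$. This settles the case of odd $p$.

Let $p=2$. By \eqref{eq:bit}, each index $N\ge2$ contributes at most one further factor $2$. It can do so only if $n+N$ is odd, $\fp^e\subseteq\ft_N$, and $\beta_N$ is not determined by the earlier residues.
\begin{itemize}
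\item For $q=2$ and $\mathcal V$, every $N\in\{2,\dots,e-1\}$ with $n+N$ odd contributes, by Lemma~\ref{lem:flip}.
\item In all other cases $\beta_N=0$ for odd $N$, so no index contributes when $n$ is even.
\item For $q>2$ and $n$ odd, Lemmas~\ref{lem:flip} and~\ref{lem:euler} show that $N=2j$ contributes exactly when $j\le e-1$ and $j$ is even or equal to $1$. For $e\ge2$ there are $\lceil e/2\rceil$ such $j$.
\item For $q=2$, $\mathcal V'$ and $n$ odd, the index $N=2$ contributes when $e\ge3$. The resulting lower bound $2^{\binom{e-2}2+1}$ equals the upper bound of \cite[Corollary 3.13]{GY}.
\end{itemize}
Adding up the exponents gives the stated values.
\end{proof}

\section{Hermitian matrices over polynomials and Laurent series}\label{sec:poly}

Here we express the quotient of two characteristic polynomials as the determinant of a matrix of bounded order, all of whose columns have the same degree. The first step reduces the order.

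\begin{lemma}\label{lem:reduce}
Let $X$ be a Hermitian matrix over $R$ of multiplicity at most $\mu$. Then $xI-X$ is equivalent over $R[x]$ to $P\oplus\Omega$, where $P$ has order at most $2\mu+4$ and $\Omega$ may be empty.
\end{lemma}
\begin{proof}
Let $X$ have order $n$, and put $i=\lceil n/2\rceil-2$ and $j=i-\mu$. We may assume that $j>0$. We first find, over each residue factor, $2j$ polynomial vectors whose Gram matrix with respect to $xI-X$ is $\Omega$. In the split case this follows from the Smith normal form, because at least $n-\mu\ge2j$ invariant factors equal $1$.

Now let the factor be a field $\mathbb F$. Every quadratic form in five variables over a rational function field over a finite field is isotropic \cite{Lang}. Hence $xI-X$ has a totally isotropic subspace of dimension $i$ over $\mathbb F(x)$. Let the columns of $V$ be a basis for its intersection with $\mathbb F[x]^n$. Modulo every prime of $\mathbb F[x]$, the matrix $V$ has rank $i$, and so $(xI-X)V$ has rank at least $j$. Its Smith normal form provides $n\times j$ polynomial matrices $V_1,V_2$ with $V_1^*(xI-X)V_1=0$ and $V_2^*(xI-X)V_1=I$. Their columns have a hyperbolic Gram matrix, as required.

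In each factor, complete the $2j$ vectors to a basis by using their orthogonal complement. Lift these bases to one basis of $R[x]^n$. The leading $2j\times2j$ block of its Gram matrix is equivalent to $\Omega$ by Lemma~\ref{lem:lift}. Being invertible, this block splits off.
\end{proof}

The second step equalises the degrees. Degrees and leading coefficients of Laurent series in $t$ are taken with respect to $x$.

\begin{lemma}\label{lem:balance}
Let $4\mid r$ and let $G\in\Mat_r(R((t)))$ be Hermitian. Suppose that, over the Laurent series ring of each residue factor, $G$ is hyperbolic and $\det G$ has degree $2kr$ with invertible leading coefficient. Let $\Sigma\in\Mat_r(R)$ be hyperbolic. Then there is $\gamma\in\GL_r(R[x])$ such that
\[
x^{-2k}\gamma^*G\gamma\in\Sigma+t\Mat_r(R[[t]]).
\]
\end{lemma}
\begin{proof}
For a matrix in $\GL_r(\mathbb F((t)))$, the sum of the column degrees is at least the degree of the determinant. Equality holds exactly when the leading coefficient vectors of the columns are independent, and we then call the matrix \emph{reduced}. Any dependence allows us to lower a column degree, so we can always reach a reduced matrix by column operations over $\mathbb F[x]$.

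\emph{A residue factor that is a field $\mathbb F$.} Write $G=g^*\Omega g$, and let $\langle\ ,\ \rangle$ be the form given by $\Omega$. Assume that $g$ is reduced, with columns $\mathbf g_i$ of degrees $d_1\le\dots\le d_r$ and leading coefficients $\mathbf u_i$. Then $\sum d_i=kr$. Suppose that $d_1<k<d_r$.

Since $4\mid r$, the space $\mathbb F^r$ has three pairwise complementary totally isotropic subspaces: the two coordinate halves and the graph of $\left(\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right)$. A hyperplane contains at most one of them, and no vector space is the union of two proper subspaces. So there is an isotropic vector $\mathbf z\in\mathbb F^r$ with
\[
\langle\mathbf z,\mathbf u_1\rangle\ne0,\qquad\mathbf z\notin\operatorname{span}(\mathbf u_1,\dots,\mathbf u_{r-1}).
\]
By column operations, first arrange that $\mathbf u_r=\mathbf z$. Then subtract from the other columns scalar multiples of $x^{d_i-d_1}\mathbf g_1$ (for $1<i<r$) and of $x^{d_r-d_1-1}\mathbf g_1$ (for $i=r$), so that
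\[
\deg\langle\mathbf z,\mathbf g_i\rangle\le d_i-1\quad(1<i<r),\qquad\deg\langle\mathbf z,\mathbf g_r\rangle\le d_r-2 .
\]
Choose an isotropic $\mathbf z'\in\mathbb F^r$ with $\langle\mathbf z,\mathbf z'\rangle=1$. Multiply $g$ on the left by the isometry that sends $\mathbf z$ to $t\mathbf z$ and $\mathbf z'$ to $x\mathbf z'$, and fixes their orthogonal complement. This changes neither $G$ nor $\det g$. The column degrees are now at most $d_1+1,d_2,\dots,d_{r-1},d_r-1$, so they equal these numbers and $g$ is still reduced. After finitely many steps all $d_i$ equal $k$. Then $x^{-2k}G$ is a power series with hyperbolic constant term.

\emph{A split factor.} Here $G=(G_1,G_1^\top)$, and we may perform row and column operations on $G_1$ independently. We use a step familiar from Rosenbrock's theorem \cite{Ros}. Make $G_1$ reduced, with column degrees $d_1\le\dots\le d_r$ and with the standard basis vectors as leading coefficients. If $d_1<2k<d_r$, add $x$ times row $1$ to row $r$. Column $1$ now has degree $d_1+1$, and each other column $i$ has degree at most $d_i$. Subtracting a scalar multiple of $x^{d_r-d_1-1}$ times column $1$ makes the degree of column $r$ at most $d_r-1$. Repeating this gives the same conclusion as before.

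\emph{Lifting to $R$.} Lift the changes of basis to $\GL_r(R[x])$. We then have $x^{-2k}G=G_0+\Delta$, where $G_0\in\GL_r(R[[t]])$ and $\Delta$ are Hermitian and $\Delta$ has coefficients in $\fr^i$, with $i=1$. Let $\eta$ be the polynomial part of $-\lambda G_0^{-1}\Delta$. Then $G_0\eta+\eta^*G_0+\Delta$ is a power series. So changing the basis by $I+\eta$ replaces $i$ by $2i$, and changes nothing modulo $\fr$. Eventually $\Delta=0$. By Lemma~\ref{lem:lift}, a constant change of basis makes the constant term equal to $\Sigma$.
\end{proof}

\begin{proposition}\label{pro:normal}
Let $X$ and $B$ be Hermitian matrices over $R$ of orders $n$ and $s$, both of multiplicity at most $\mu$. Suppose that $n-s=2kr>0$, where $4\mid r$ and $r\ge4\mu+8$. Let $\Sigma\in\Mat_r(R)$ be hyperbolic. Then there are matrices $P=P^*$ and $\Theta$ over $R[x]$ such that $G=P-\Theta^*(xI-B)^{-1}\Theta$ satisfies
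\[
x^{-2k}G\in\Sigma+t\Mat_r(R[[t]]),\qquad\det G=\det\Sigma\cdot\Char_X/\Char_B .
\]
\end{proposition}
\begin{proof}
Take $P_X$ and $P_B$ from Lemma~\ref{lem:reduce}, and form the matrix $G_1=P_X\oplus(-P_B^{-1})\oplus\Omega$ of order $r$. Inverting the equivalence for $B$ shows that $P_B^{-1}=\Theta_1^*(xI-B)^{-1}\Theta_1$ for a polynomial matrix $\Theta_1$. So $G_1$ has the required shape, and so has $\gamma^*G_1\gamma$ for every $\gamma\in\GL_r(R[x])$. Moreover, $\det G_1$ is $\Char_X/\Char_B$ times a unit of $R[x]$.

Over $R((t))$, Lemma~\ref{lem:lift} shows that $xI-X$ and $xI-B$ are equivalent to $xI_n$ and $xI_s$. Also $P_B^{-1}$ is equivalent to $P_B$. So over the Laurent series field of an orthogonal or unitary factor, $G_1$ has the Witt class of $xI_{n-s}$. Since $4\mid n-s$, it is hyperbolic there. In the split case every invertible Hermitian matrix of even order is hyperbolic. Apply Lemma~\ref{lem:balance} to obtain $G$. The quotient $\det G\cdot\Char_B/\Char_X$ lies in both $R[x]$ and $\det\Sigma+tR[[t]]$, so it equals $\det\Sigma$.
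\end{proof}

\section{Cells, links, and a determinant formula}\label{sec:cells}

We now define our family of matrices. We compute over $\tilde R=\OO/\fa\OO=(\OO/\fp^e\OO)\times R$, in which $m\epsilon=0$. Choose a prime $v-1\equiv-1\pmod{4m\epsilon}$ and write $v=2b$. By Linnik's theorem on the least prime in a progression \cite{Lin}, we can take $v\le(4m\epsilon)^{O(1)}$.

\begin{lemma}\label{lem:code}
There is a $\{0,1\}$-matrix $E$ of order $v$ whose column space $L$ over $\mathbb Z/m\epsilon\mathbb Z$ has the following properties. It contains $\one$, the matrix $E$ acts on it as $-I$, and it has a basis matrix $U=\binom{I_b}{N}$ with $N^\top N=-I_b$.
\end{lemma}
\begin{proof}
The circulant adjacency matrix $E_0$ of the Paley tournament \cite{Pal} on $v-1$ vertices has line sums $b-1$. It satisfies $E_0+E_0^\top=J-I$ and $E_0^\top E_0=\frac v4I+(\frac v4-1)J$. Put $E=\left(\begin{smallmatrix}E_0&0\\\one^\top&0\end{smallmatrix}\right)$. Modulo $m\epsilon$,
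\[
E+E^\top=J-I,\qquad E^\top E=0,\qquad\one^\top E=0,\qquad E\one=-\one .
\]
Hence $E^2=-E$, and $L$ is a totally isotropic direct summand containing $\one$. Modulo any prime divisor of $m\epsilon$, isotropy gives $\dim L\le b$, while $I=(J-E)-E^\top$ gives $\dim L\ge b$. Deleting the last coordinate is injective on $L$, since $L\perp\one$. It yields a cyclic code of dimension $b$, in which any $b$ consecutive coordinates are independent. So projection to the first $b$ coordinates is an isomorphism on $L$. This gives $U$, and isotropy gives $N^\top N=-I$.
\end{proof}

Put $U'=\binom0{-N}$. The columns of $U$ and $U'$ form a basis, and
\[
U^\top U=0,\qquad U^\top U'=I,\qquad U'^\top U'=-I,\qquad U^\top\one=0 .
\]
As $\mathbf u$ runs over the columns of $E$, the vectors $U'^\top\mathbf u$ generate $(\mathbb Z/m\epsilon\mathbb Z)^b$. The numbers $(\omega-1)/\pi$, for $\omega\in\langle\zeta\rangle$, generate $\OO$ additively. We use both facts repeatedly.

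Fix $B\in\mathcal H_s(q)$ and a positive multiple $r$ of $v$. Put
\begin{equation}\label{eq:param}
d=r(r+s)\lceil\log_2|R|\rceil,\qquad Q=m^2d^2,\qquad T=4Q+2e+4,\qquad h=c_2\,\epsilon qmv^2r^2T,
\end{equation}
where the positive integer $c_2$ is an absolute constant, chosen in Lemma~\ref{lem:steer}. Let $k\ge(h+2)T$ and $n=s+2kr$.

Partition the $n$ indices into a \textbf{core} of size $s$ and \textbf{cells} of size $v$. Each cell is labelled by a \textbf{level} $i\in\{0,\dots,k-1\}$ and a \textbf{strand} in $\{1,\dots,r/b\}$. The number of strands is even. Start with the matrix that equals $B$ on the core and has all other entries $1$. To add a \textbf{link} $(\omega,\Phi)$ from one set of indices to a disjoint one, where $\omega\in\langle\zeta\rangle$ and $\Phi$ is a $\{0,1\}$-matrix, we replace the corresponding block by $J+(\omega-1)\Phi$ and the opposite block by its adjoint. No block will be used twice, so the result lies in $\mathcal H_n(q)$. We use four kinds of link.
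\begin{itemize}
\item An \textbf{arc} goes from one cell to another, and the rows of $\Phi$ lie in $L$.
\item A \textbf{rectangle} joins two cells and has $\Phi=\mathbf u\mathbf u'^\top$, for columns $\mathbf u,\mathbf u'$ of $E$.
\item A \textbf{core link} goes from one index of the core to a cell and has $\Phi=\mathbf u^\top$, for a column $\mathbf u$ of $E$.
\item The \textbf{top links} $(\zeta,I_b\oplus0)$ join strands $2j-1$ and $2j$ at level $k-1$, for each $j$. They are always present.
\end{itemize}

Take as a basis the columns of $U$ in all cells, then those of $U'$ in all cells, and then the standard vectors of the core. The Gram matrix of $xI-H$ in this basis is
\begin{equation}\label{eq:gram}
\begin{pmatrix}-\iota Z\iota^\top&xI-A&0\\xI-A^*&-xI-Y&-K^*\\0&-K&xI-B\end{pmatrix}.
\end{equation}
Here $A$ and $Y$ have $r\times r$ blocks indexed by pairs of levels, $K$ has $s\times r$ blocks $K_i$, and the $kr\times r$ matrix $\iota$ is the inclusion of level $k-1$. The matrix $Z$ is a direct sum of copies of $-\left(\begin{smallmatrix}0&\pi\\\bar\pi&0\end{smallmatrix}\right)$.

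The top links contribute only $Z$. The all-ones background outside the core contributes only to $Y$ and $K$. Rectangles contribute only to $Y$, and core links only to $K$. An arc contributes to $Y$, and it contributes the single $b\times b$ block $(\omega-1)U^\top\Phi U'$ to $A$. For the \textbf{standard arc} $(\zeta,E^\top)$ this block is $\pi I$.

\begin{lemma}\label{lem:det}
Put $V=(xI-A)^{-1}\iota$ and $\Psi=xI+Y+K^*(xI-B)^{-1}K$. Over $\tilde R((t))$,
\[
\Char_H=\Char_B\Char_A\Char_{A^*}\det(I-ZV^*\Psi V).
\]
\end{lemma}
\begin{proof}
Take the Schur complement of $xI-B$ in \eqref{eq:gram}, and interchange the two remaining block columns. The determinant of \eqref{eq:gram} becomes $\pm\Char_B\Char_A\Char_{A^*}\det(I-VZV^*\Psi)$. This proves the formula up to a constant factor. Since $V^*\Psi V=O(t)$, both sides have leading term $x^n$.
\end{proof}

The \textbf{base matrix} $H_0$ has the top links and the following standard arcs in each strand: from level $i$ to level $i+1$ for $0\le i<k-1$, and from level $(a+1)T-1$ back to level $aT$ for $0\le a<h$. We call the levels $(a+1)T-1$, for $0\le a<h$, \textbf{special}. Observe that $H_0$ is the join of $B$ and $r/v$ copies of one matrix with all-ones diagonal.

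For each $a\in\{0,\dots,h-1\}$, we allow one further \textbf{steering arc}. It goes from a cell at level $(a+1)T-1$ to a cell at level $(a+1)T-j$, where $0\le j<T$, and where $j\ge3$ if the two cells lie in the same strand. Its matrix $\Phi$ has one row equal to the transpose of a column of $E$, and its other rows are zero. It contributes to $A$ an $r\times r$ block $\pi S$, where $S$ is supported on one $b\times b$ block. Define
\[
g_a=\begin{cases}(1-\pi^Tt^T)I-\pi^jt^jS,&\text{if }j\ge1,\\(1-\pi^Tt^T)(I-S),&\text{if }j=0,\end{cases}
\qquad g=g_{h-1}\cdots g_0,
\]
taking $S=0$ if the arc is absent. If $j=0$, then $S$ is supported on an off-diagonal block, so $S^2=0$. In both cases $g_a\equiv I-\pi^jt^jS\pmod{t^T}$.

Group the first $hT$ levels into runs of length $T$. Then $A$ is block triangular, and its diagonal blocks are $\pi$ times block companion matrices. Hence
\begin{equation}\label{eq:charA}
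\Char_A=x^{kr}\det g .
\end{equation}

Call $H$ \textbf{admissible} if it is obtained from $H_0$ by adding
\begin{itemize}
\item steering arcs, in batches that repeat the same $j$ and $S$ for $\epsilon$ consecutive values of $a$;
\item core links at levels at most $hT$;
\item rectangles between levels $i$ and $i'$ with $i+i'\le2k-T$.
\end{itemize}

\begin{lemma}\label{lem:depth}
If $H$ is admissible, then $\Char_H\equiv\Char_{H_0}\pmod{\fp^e}$. If, moreover, $H$ has no rectangles, then the matrices $V^*\Psi V$ of $H$ and $H_0$ agree modulo $t^T$.
\end{lemma}
\begin{proof}
We have $V=\sum_{l\ge0}t^{l+1}A^l\iota$. The matrix $A$ is divisible by $\pi$, and an arc raises the level by at most $1$. So the block $V_i$ at level $i$ is divisible by $t(\pi t)^{k-1-i}$, and it equals $t(\pi t)^{k-1-i}I$ for $i\ge hT$. Also, $t\Psi$ is a power series.

Steering arcs and core links do not affect the terms $V_i^*\Psi_{ii'}V_{i'}$ with $i,i'>hT$, and all other terms are divisible by $(\pi t)^T$. This proves the second claim. A rectangle changes $V^*\Psi V$ by a multiple of $\pi^{T-2}$, and $T-2\ge2e$. Finally, each $\det g_a$ is congruent to $1$ modulo $\pi$, and modulo $\pi^T$ if the steering arc is absent. So $\det g\equiv1\pmod{\pi^{2e}}$ by \eqref{eq:eps}. The first claim now follows from Lemma~\ref{lem:det} and \eqref{eq:charA}.
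\end{proof}

From now on we work over $R$, where $\pi$ and $\epsilon$ are units. Define a $kr\times r$ polynomial matrix $w$ by its blocks
\[
w_0=\pi^{k-1}I,\qquad w_{i+1}=\pi^{-1}xw_i\quad(i\text{ not special}),\qquad w_{(a+1)T}=\pi^{-T}x^Tg_aw_{aT}\quad(0\le a<h).
\]
Checking one block row at a time gives $(xI-A)w=\iota x^kg$, that is, $w=x^kVg$. Let $o(i)$ be the remainder of $i$ modulo $T$ if $i<hT$, and let $o(i)=i-hT$ otherwise. Each $x^Tg_a$ has invertible leading and constant coefficients. Therefore
\begin{equation}\label{eq:w}
w_i\text{ involves only }x^{o(i)},\dots,x^i,\text{ and its coefficients of }x^{o(i)}\text{ and }x^i\text{ are invertible.}
\end{equation}
Put $\Sigma=Z^{-1}$, which is hyperbolic, and $\Xi_H=\Sigma-V^*\Psi V$. Define
\begin{equation}\label{eq:GH}
G_H:=x^{2k}g^*\Xi_Hg=x^{2k}g^*\Sigma g-w^*(xI+Y)w-(Kw)^*(xI-B)^{-1}(Kw).
\end{equation}
The first two terms on the right are polynomial matrices. By Lemma~\ref{lem:det} and \eqref{eq:charA},
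\begin{equation}\label{eq:detGH}
\det G_H=\det\Sigma\cdot\Char_H/\Char_B .
\end{equation}

\section{Prescribing the characteristic polynomial}\label{sec:final}

It remains to make $G_H$ equal to the matrix $G$ of Proposition~\ref{pro:normal}. Steering arcs will fix its top coefficients, core links its non-polynomial part, and rectangles everything else.

\begin{lemma}\label{lem:steer}
Let $\hat g\in I+t\Mat_r(R[[t]])$ satisfy $\det\hat g\equiv1\pmod{t^3}$. If $c_2$ is large enough, there is an admissible choice of steering arcs with $g\equiv\hat g\pmod{t^T}$.
\end{lemma}
\begin{proof}
We work modulo $t^T$. A batch contributes a factor $(I-\pi^jt^jS)^\epsilon$ to $g$. For a fixed pair of strands, there are at most $qv^2$ choices for the nonzero block of $S$, and they generate $\Mat_b(R)$ additively. So every element of $\Mat_b(R)$ is a sum of at most $qmv^2$ of them.

For an arc within one strand, the factor has determinant $1-\epsilon\pi^j(\tr S)t^j+\cdots$. Taking $j=3,\dots,T-1$ in turn, we obtain a product of at most $qmv^2T$ factors that has determinant $\det\hat g$ and is congruent to $I$ modulo $t$. It remains to realise a matrix of determinant $1$ that is congruent to $I$ modulo $t$. By Gaussian elimination, such a matrix is a product of $O(r^2)$ elementary transvections.

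For a fixed pair of distinct strands, the factors equal $I-\epsilon\pi^jt^jS$, and multiplying them adds their off-diagonal blocks. So a transvection whose position lies in an off-diagonal block is a product of at most $qmv^2T$ factors. There are at least two strands, so every other elementary transvection is a commutator of two of these. In total we use $O(qmv^2r^2T)$ batches, which \eqref{eq:param} allows.
\end{proof}

\begin{proposition}\label{pro:realise}
Let $X$ be a Hermitian matrix of order $n$ over $R$. Suppose that $X$ and $B$ have multiplicity at most $\mu$, where $4\mu+8\le r$, and that $\Char_X-\Char_{H_0}$ has degree at most $n-3$ in $R[x]$. Then some admissible $H$ satisfies $\Char_H=\Char_X$ in $R[x]$.
\end{proposition}
\begin{proof}
Take $G=P-\Theta^*(xI-B)^{-1}\Theta$ from Proposition~\ref{pro:normal}. By \eqref{eq:detGH}, it suffices to achieve $G_H=G$.

\emph{Step 1: steering arcs.} Both $x^{-2k}G$ and $\Xi_{H_0}$ are congruent to $\Sigma$ modulo $t$. By Lemma~\ref{lem:lift}, we have $G=x^{2k}\hat g^*\Xi_{H_0}\hat g$ for some $\hat g\equiv I\pmod t$. Put $\delta=\det\hat g$. The matrix $g$ of $H_0$ is congruent to $I$ modulo $t^T$, so comparing determinants gives
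\[
\delta\bar\delta\equiv\Char_X/\Char_{H_0}\equiv1\pmod{t^3}.
\]
Let $z=\lambda+\bar\lambda\bar\delta$. Then $z\equiv1\pmod t$ and $\delta z\equiv\bar z\pmod{t^3}$. The form $\Xi_{H_0}$ is hyperbolic over $R[[t]]$. Scaling one hyperbolic pair by $z$ and $\bar z^{-1}$ gives an isometry of it that is congruent to $I$ modulo $t$ and has determinant $z/\bar z$. Multiplying $\hat g$ on the left by this isometry, we may assume that $\det\hat g\equiv1\pmod{t^3}$.

Choose steering arcs by Lemma~\ref{lem:steer}. This fixes $g$ and $w$ for the rest of the proof. By Lemma~\ref{lem:depth}, the matrix $G-G_H$ has degree at most $2k-T$, whichever admissible core links we add.

\emph{Step 2: core links.} Let $\mathcal M=R[x]^{s\times r}/(xI-B)R[x]^{s\times r}$. This is a right $\Mat_r(R[x])$-module in which every class has a constant representative, so $|\mathcal M|\le2^d$. A core link at level $i$ adds a matrix $C$ to $K_i$, and hence adds $Cw_i$ to $Kw$. The possible matrices $C$ generate $R^{s\times r}$.

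For $1\le j\le Q$, the contributions of core links at levels $j$ and $jT$ therefore generate $\mathcal Mw_j+\mathcal Mw_{jT}$. This is all of $\mathcal M$, because $w_j$ is a unit times $x^jI$, while $w_{jT}$ is invertible modulo $x^j$ by \eqref{eq:w}. These $2Q$ levels are distinct and at most $hT$. By Lemma~\ref{lem:cover}, we can choose core links so that $Kw=\Theta$ in $\mathcal M$. By \eqref{eq:GH}, the difference $G-G_H$ is now a Hermitian \emph{polynomial} matrix of degree at most $2k-T$.

\emph{Step 3: rectangles.} Call a pair of levels $(i,i')$ \emph{free} if neither is special, $i'\ge i+2$, and $i+i'\le2k-T$. No link so far joins the two levels of a free pair. A rectangle between them adds a matrix $C$ to $Y_{ii'}$, and so subtracts
\begin{equation}\label{eq:rect}
w_i^*Cw_{i'}+w_{i'}^*C^*w_i
\end{equation}
from $G_H$. These changes are additive, and the possible $C$ generate $\Mat_r(R)$. By \eqref{eq:w}, the polynomial \eqref{eq:rect} involves only degrees from $o(i)+o(i')$ to $i+i'$. Every Hermitian matrix has the form $C+C^*$. So, as $C$ varies, the coefficients in either one of these two extreme degrees generate the group of Hermitian $r\times r$ matrices over $R$, which has order at most $2^d$.

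For $l=0,1,\dots,2Q-1$ in increasing order, use the $Q$ free pairs $(l,aT)$ with $1\le a\le Q$. Each has $o(i)+o(i')=l$. By Lemma~\ref{lem:cover}, rectangles on these pairs can cancel the coefficient of $x^l$ in $G-G_H$, without changing lower coefficients. Afterwards $G-G_H$ is divisible by $x^{2Q}$ and still has degree at most $2k-T$.

Next, for $l=2k-T,\dots,2Q$ in decreasing order, let $\alpha\le2h$ be the largest integer with $l':=l-\alpha T\ge2Q$. Use the $Q$ pairs
\[
i=\lfloor\alpha/2\rfloor T+\lfloor l'/2\rfloor-j,\qquad i'=\lceil\alpha/2\rceil T+\lceil l'/2\rceil+j\qquad(1\le j\le Q).
\]
If $\alpha<2h$, then $l'<T+2Q$, so $\lceil l'/2\rceil+j\le T/2+2Q\le T-2$. If $\alpha=2h$, then $hT\le i<i'\le k-T/2+Q<k$. In both cases the pairs are free, with $i+i'=l$ and $o(i)+o(i')=l'\ge2Q$. These two values also show that none of the pairs has been used before. By Lemma~\ref{lem:cover}, we can cancel the coefficient of $x^l$ without changing higher coefficients, while preserving divisibility by $x^{2Q}$. At the end, $G_H=G$.
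\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The conditions are necessary by \eqref{eq:top}, and the final assertion is Proposition~\ref{pro:local}(a). Suppose that $F$ satisfies (a)--(c). We may assume that $\fb\ne\OO^+$. By Proposition~\ref{pro:local}(b), we have $F=\Char_X$ in $R[x]$ for a Hermitian matrix $X$ of multiplicity at most $qm$. Choose $H_1\in\mathcal H_n(q)$ with $\Char_{H_1}\equiv F\pmod{\fp^e}$.

By Lemma~\ref{lem:type}, some matrix of order at most $c_1$ has the type of $H_1$. Join to it $\epsilon j$ copies of the matrix $(-1)$, where $0\le j<m$, so that the number of diagonal entries equal to $-1$ becomes congruent to $\nu$ modulo $m$. This is possible since $\gcd(\epsilon,m)=1$. If $q$ is odd, or if we are treating $\mathcal X_n'$, all matrices have all-ones diagonal and we take $j=0$. Call the result $B_1$. Its order $s_1$ satisfies $s_1\equiv n\pmod\epsilon$.

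Put $\mu=\max(qm,s_1+\epsilon+1)$, and let $r$ be the least multiple of $v\epsilon$ with $r\ge4\mu+8$. Choose $l\in\{1,\dots,2r\}$ such that $s:=s_1+\epsilon l\equiv n\pmod{2r}$. Let $B$ be the join of $B_1$ and $\epsilon$ paths, each with $l$ vertices and edge weights $\zeta-1$. Each path has multiplicity $1$ over $R$, since its weighted adjacency matrix is tridiagonal with units next to the diagonal. As $J$ has rank $1$, the multiplicity of $B$ is at most $\mu$.

The numbers $v,r,s$, and hence $T$ and $h$ in \eqref{eq:param}, are each at most a constant depending on $q$ and $e$ times an absolute power of $m$. So for $n\ge c(q,e)m^{c_0}$ we have $k:=(n-s)/(2r)\ge(h+2)T$, and we can form $H_0$.

Since $\epsilon$ divides $r/v$, the matrix $H_0$ has the type of $H_1$. Hence $\Char_{H_0}\equiv F\pmod{\fp^e}$. By (b) and \eqref{eq:top}, the polynomial $\Char_X-\Char_{H_0}$ has degree at most $n-3$ over $R$. Proposition~\ref{pro:realise} gives an admissible $H$ with $\Char_H\equiv F\pmod\fb$, and Lemma~\ref{lem:depth} gives $\Char_H\equiv F\pmod{\fp^e}$. Links do not alter the diagonal, so this also proves the statement for $\mathcal X_n'$.
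\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
By Theorem~\ref{thm:main}, the residues modulo $\fp^e$ and modulo $\fb$ can be chosen independently. The former were counted in Section~\ref{sec:p}. Modulo $\fb$, condition (b) allows $\tau(\fb)$ pairs $(a_1,a_2)$, or one pair for $\mathcal X_n'$. If there is no exceptional prime, then $a_3,\dots,a_n$ are arbitrary. Since $\tau(\fa)=\tau(\fp^e)\tau(\fb)$, the formulae follow.

If there is an exceptional prime, Proposition~\ref{pro:obst} shows that some residue is lost. Every lost residue is a square modulo some exceptional $\fl$. Among monic polynomials of degree $n$ over $\mathbb F_\ell$ with given $a_1$ and $a_2$, the proportion of squares is $\ell^{-n/2}$. So the proportion lost is at most $\sum_{\ell\ge3}\ell^{-n/2}=O(3^{-n/2})$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ben} E.~A. Bender, \emph{Characteristic polynomials of symmetric matrices}, Pacific J. Math. \textbf{25} (1968), 433--441.
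\bibitem{FPS} H.~Fa{\ss}bender, J.~P\'erez, and N.~Shayanfar, \emph{Symmetric and skew-symmetric block-Kronecker linearizations}, arXiv:1606.01766.
\bibitem{GP} G.~Greaves and H.~A. Phan, \emph{Characteristic polynomials of $\{\pm1\}$-matrices modulo a power of $2$}, arXiv:2511.08333.
\bibitem{GW} G.~R.~W. Greaves and C.~J. Woo, \emph{Hermitian matrices of roots of unity and their characteristic polynomials}, arXiv:2106.05477.
\bibitem{GY} G.~R.~W. Greaves and P.~Yatsyna, \emph{On equiangular lines in 17 dimensions and the characteristic polynomial of a Seidel matrix}, Math. Comp. \textbf{88} (2019), 3041--3061.
\bibitem{HS} F.~Harary and A.~J. Schwenk, \emph{The spectral approach to determining the number of walks in a graph}, Pacific J. Math. \textbf{80} (1979), 443--449.
\bibitem{Lang} S.~Lang, \emph{On quasi algebraic closure}, Ann. of Math. \textbf{55} (1952), 373--390.
\bibitem{Lin} Yu.~V. Linnik, \emph{On the least prime in an arithmetic progression, I and II}, Mat. Sbornik \textbf{15} (1944), 139--178 and 347--368.
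\bibitem{Pal} R.~E.~A.~C. Paley, \emph{On orthogonal matrices}, J. Math. Phys. \textbf{12} (1933), 311--320.
\bibitem{Ros} H.~H. Rosenbrock, \emph{State-space and multivariable theory}, Nelson, 1970.
\bibitem{Sug} Y.~Sugishita, \emph{A characteristic polynomial of the Seidel matrix over $\mathbb F_3$}, arXiv:2203.12340.
\bibitem{Wash} L.~C. Washington, \emph{Introduction to cyclotomic fields}, 2nd ed., Springer, 1997.
\end{thebibliography}

\end{document}
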